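\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Span}{span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\seq}{\subseteq}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{claim}{Claim}
\newtheorem*{notation}{Notation}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{fact}[definition]{Fact}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

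\numberwithin{equation}{section}

\begin{document}

\title[Existential Closedness for the blurred $j$-function]{An elementary proof of Existential Closedness for the blurred $j$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Existential Closedness, $j$-function, blurring, monodromy}
\subjclass[2020]{11F03, 03C60}

\begin{abstract}
Aslanyan and Kirby proved that a broad and free variety meets the graph of the $j$-function and its derivatives in a dense set, once the graph is blurred by a dense subgroup of $\GL_2(\C)$. Without derivatives, they showed that blurring by $\GL_2^+(\Q)$ is enough. We give short self-contained proofs of both theorems.

Without derivatives, the result follows from linear algebra and the implicit function theorem, and freeness turns out to be unnecessary. With derivatives, we count dimensions at one general point, and we prove the Ax-Schanuel inequality needed there from classical properties of $j$. No o-minimality, model theory, Hodge theory or differential Galois theory is used.
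\end{abstract}

\maketitle

\section{Introduction}

Write $\h$ for the upper half-plane and $j:\h\to\C$ for the modular invariant. The \emph{Existential Closedness} problem asks which algebraic varieties $V\seq\C^{2n}$ contain a point $(z_1,\ldots,z_n,j(z_1),\ldots,j(z_n))$. The natural hypotheses are of two kinds: \emph{broadness} bounds the dimensions of certain projections of $V$ from below, and \emph{freeness} excludes constant coordinates and modular relations. After partial results in \cite{EH,Gal}, Aslanyan \cite{Asl26} recently showed that such hypotheses suffice when $j$ is extended to $\C\setminus\R$. His proof uses the Ax-Schanuel theorem and Ratner's theorems.

This paper concerns the \emph{blurred} form of the problem, introduced by Aslanyan and Kirby \cite{AK} following Kirby's work on the exponential function \cite{Kir}. In that setting one obtains solutions which are dense in the complex topology, and one can include the derivatives of $j$. All varieties below are irreducible and defined over $\C$. Topological terms refer to the complex topology unless preceded by ``Zariski''.

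\begin{definition}
The \emph{blurring} of $j$ by a subgroup $G\seq\GL_2(\C)$ is the set $\B_j^G$ of points $(\bar z,\bar w)\in\C^{2n}$ such that for each $k$ there is $g_k\in G$ with $g_kz_k\in\h$ and $w_k=j(g_kz_k)$.
\end{definition}

This set depends only on the image of $G$ in the group $P:=\PGL_2(\C)=\PSL_2(\C)$ of M\"obius transformations. We denote that image by $G$ too, and its closure in $P$ by $\overline{G}$. Let $\mathcal{G}\seq P$ be the group of maps $t\mapsto at+b$ with $a,b\in\R$ and $a>0$. Broadness and freeness are defined in Section \ref{subsect-broad}.

\begin{theorem}\label{thm-j}
Let $V\seq\C^{2n}$ be a $j$-broad variety.
\begin{itemize}
\item[(a)] If $\overline{G}=P$, then $V\cap\B_j^G$ is dense in $V$.
\item[(b)] If $\overline{G}\supseteq\mathcal{G}$, then every point of $V\cap(\h^n\times\C^n)$ is a limit of points of $V\cap\B_j^G$.
\end{itemize}
\end{theorem}

Part (a) applies to every dense subgroup of $\GL_2(\C)$. Part (b) applies to $\GL_2^+(\Q)$, to $\SL_2(\Q)$ and to every dense subgroup of $\mathcal{G}$. So Theorem \ref{thm-j} contains Theorems 1.5, 1.9 and 3.1 of \cite{AK}, and removes their assumption that $V$ is $j$-free.

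Now we bring in the derivatives. For $g\in P$ put $j_g:=j\circ g$ and $J_g:=(j_g,j_g',j_g'')$. These functions are defined at those $z\in\C$ for which $gz\in\h$. We write the coordinates of $\C^{4n}$ as $(z_k,w_k,w_k',w_k'')_{1\leq k\leq n}$, where the primes on $w$ are only labels.

\begin{definition}
Let $\B_J^G\seq\C^{4n}$ be the set of points such that for each $k$ there is $g_k\in G$ with $g_kz_k\in\h$ and $(w_k,w_k',w_k'')=J_{g_k}(z_k)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.8]{AK}}]\label{thm-J}
Suppose $V\seq\C^{4n}$ is a $J$-broad and $J$-free variety and $G$ is a dense subgroup of $\GL_2(\C)$. Then $V\cap\B_J^G$ is dense in $V$.
\end{theorem}

For instance, $G$ can be $\GL_2(K)$ for any subfield $K\nsubseteq\R$, since such a field is dense in $\C$.

The proofs in \cite{AK} rest on a uniform version \cite{Asl22} of the Ax-Schanuel theorem of Pila and Tsimerman \cite{PT}. They also use generic hyperplane sections, Remmert's open mapping theorem and, for real groups, o-minimality. The related density theorems of Eterovi\'c and Zhao \cite{EZ} and of Eterovi\'c and Scanlon \cite{ES} take Ax-Schanuel as an input as well. That input carries most of the difficulty. Its proof in \cite{PT} uses o-minimal point counting and the Andr\'e-Deligne monodromy theorem \cite{And,Del}. The later proof of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} uses the Galois theory of principal connections and the model theory of differentially closed fields.

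Our proof of Theorem \ref{thm-j} involves no functional transcendence at all. Through a given point there pass graphs of functions $j_g$, with $g\in\overline{G}$, in infinitely many directions. Broadness is the hypothesis of Rado's theorem on independent transversals \cite{Rado}, and that theorem lets us choose directions transverse to $V$. A transverse intersection survives when $g$ is moved into $G$.

For Theorem \ref{thm-J} we keep the idea, from \cite{Kir,AK}, of mapping $V$ to the group and showing that the map is open. We check this at a single general point, by an analytic form of the dimension count of Aslanyan, Eterovi\'c and Kirby \cite[\S 3.2]{AEK}. This takes half a page (Section \ref{subsect-count}) and needs no uniformity, no hyperplane sections and no theorem of Remmert.

The count uses one inequality, Proposition \ref{prop-AS}. It is a form of Ax-Schanuel, so its statement is not new, but we prove it in full. The step which produces a Lie algebra from a Zariski closure is taken from the proof of \cite[Theorem A]{BCFN}. We then finish with monodromy, as is done in \cite[\S 6]{PT} and by Chiu \cite{Chiu}. Those papers invoke the Andr\'e-Deligne theorem, whereas we obtain the case we need from the fact that a bounded holomorphic function on an algebraic curve is constant. Apart from textbook material on varieties, manifolds and Lie groups, we assume only Fact \ref{fact-j}.

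\section{Preliminaries}

\subsection{The $j$-function and modular polynomials}

Let $\Lambda:=\PSL_2(\Z)$ and $Y:=\C\setminus\{0,1728\}$, and write $q=e^{2\pi i\tau}$ for $\tau\in\h$. Let $\Phi_N$, for $N\geq1$, be the modular polynomials. For the following classical properties see \cite{Lang} and, for the last one, \cite[p.~20]{Mas}.

\begin{fact}\label{fact-j}
\leavevmode
\begin{itemize}
\item[(i)] The function $j=q^{-1}+744+\cdots$ induces a homeomorphism $\Lambda\backslash\h\to\C$. Over $Y$ it is an unramified Galois covering with group $\Lambda$.
\item[(ii)] For each $a\in\GL_2^+(\Q)$ there is $N$ with $\Phi_N(j(\tau),j(a\tau))=0$ on $\h$.
\item[(iii)] The function $\eta(\tau)=e^{\pi i\tau/12}\prod_{m\geq1}(1-q^m)$ has no zeros in $\h$, and $\eta(\gamma\tau)^{24}=(c\tau+d)^{12}\eta(\tau)^{24}$ for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$.
\item[(iv)] For each $g\in P$ the function $f=j_g$ satisfies
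\[
f'''=\frac{3(f'')^2}{2f'}-\frac{f^2-1968f+2654208}{2f^2(f-1728)^2}\,(f')^3.
\]
\end{itemize}
\end{fact}

A \emph{modular relation} is an equation $\Phi_N(w_k,w_l)=0$ with $k\neq l$.

\subsection{Broad and free varieties}\label{subsect-broad}

\begin{notation}
For $I\seq\{1,\ldots,n\}$, let $\pr_I$ be the projection of $\C^{2n}$ or of $\C^{4n}$ to the coordinates whose index lies in $I$.
\end{notation}

\begin{definition}
\leavevmode
\begin{itemize}
\item A variety $V\seq\C^{2n}$ is \emph{$j$-broad} if $\dim\pr_IV\geq|I|$ for all $I$.
\item A variety $V\seq\C^{4n}$ is \emph{$J$-broad} if $\dim\pr_IV\geq3|I|$ for all $I$.
\item A variety in $\C^{2n}$ (respectively $\C^{4n}$) is \emph{$j$-free} (respectively \emph{$J$-free}) if no modular relation holds identically on it, and no coordinate other than the $z_k$ is constant on it.
\end{itemize}
\end{definition}

Since varieties are irreducible, these definitions are equivalent to those of \cite{AK}. Recall that a non-empty Zariski open subset of $V$ is dense in $V$. On a suitable such subset, $V$ is smooth and the differential of each $\pr_I|_V$ has rank $\dim\pr_IV$. We call the points with these two properties \emph{good}.

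\section{Proof of Theorem \ref{thm-j}}

We begin with the case of Rado's theorem \cite{Rado} that we need, and recall its standard proof.

\begin{lemma}\label{lem-rado}
Let $E_1,\ldots,E_n$ be subsets of a vector space, each with at most two elements. Suppose that $E_I:=\bigcup_{k\in I}E_k$ spans a space of dimension at least $|I|$ for every $I$. Then there are linearly independent vectors $e_1\in E_1,\ldots,e_n\in E_n$.
\end{lemma}

\begin{proof}
It is enough to show that from any two-element set, say $E_1=\{a,b\}$, one element can be deleted without violating the hypothesis. If not, there are $I,K\seq\{2,\ldots,n\}$ such that $A:=\Span(\{a\}\cup E_I)$ and $B:=\Span(\{b\}\cup E_K)$ satisfy $\dim A\leq|I|$ and $\dim B\leq|K|$. Then
\[
|I|+|K|\geq\dim(A+B)+\dim(A\cap B)\geq(|I\cup K|+1)+|I\cap K|,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-j}]
Let $O$ be a non-empty open subset of $V$, contained in $\h^n\times\C^n$ in case (b). Choose a good point $x\in O$ at which every non-constant $w_k$ takes its value in $Y$. Near $x$ on $V$ we can write $w_k=j(\tau_k)$ with $\tau_k$ holomorphic, taking $\tau_k$ constant if $w_k$ is.

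Since $dw_k$ is a multiple of $d\tau_k$, broadness shows that Lemma \ref{lem-rado} applies to the sets $E_k=\{dz_k,d\tau_k\}\seq T_x^*V$. Hence
\begin{equation}\label{eq-wedge}
(d\tau_1-c_1\,dz_1)\wedge\cdots\wedge(d\tau_n-c_n\,dz_n),
\end{equation}
regarded as a polynomial in $c_1,\ldots,c_n$ with coefficients in $\bigwedge^nT_x^*V$, has a non-zero coefficient.

\begin{claim}
Fix $k$ and put $z=z_k(x)$ and $\tau=\tau_k(x)$. Then the set of slopes $C_k:=\{g'(z): g\in\Lambda\overline{G},\ gz=\tau\}$ is infinite.
\end{claim}

In case (a) we have $C_k=\C^\times$. In case (b), note that $\mathcal{G}$ is transitive on $\h$. So for each $\gamma\in\Lambda$ there is $h\in\mathcal{G}$ with $\gamma hz=\tau$. As $\gamma h\infty=\gamma\infty$, we obtain infinitely many automorphisms $\gamma h$ of $\h$ sending $z$ to $\tau$. An automorphism of $\h$ is determined by its value and derivative at $z$, and the claim follows.

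A non-zero polynomial cannot vanish on a product of infinite sets. Choose a point of $C_1\times\cdots\times C_n$ at which \eqref{eq-wedge} is non-zero, and corresponding elements $g_k\in\Lambda\overline{G}$. Then the map
\[
(\tau_1-g_1z_1,\ldots,\tau_n-g_nz_n),
\]
from a neighbourhood of $x$ in $V$ to $\C^n$, vanishes at $x$ and is a submersion there. By the implicit function theorem it still has a zero in $O$ after any sufficiently small change of the $g_k$. We may therefore replace each $g_k$ by an element $\gamma_kh_k$ with $\gamma_k\in\Lambda$ and $h_k\in G$. At the resulting zero, $h_kz_k=\gamma_k^{-1}\tau_k\in\h$ and $w_k=j(h_kz_k)$. Thus $O$ meets $\B_j^G$.
\end{proof}

\begin{remark}
The proof of (b) works for any conjugate of $\mathcal{G}$ in $\PSL_2(\R)$, because every point of $\mathbb{P}^1(\R)$ has an infinite $\Lambda$-orbit.
\end{remark}

\section{Proof of Theorem \ref{thm-J}}

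\subsection{The map to the group}

Let $X:=\C\times Y\times\C^\times\times\C$. Given $(z,w,w',w'')\in X$, consider the equation
\begin{equation}\label{eq-J}
J_g(z)=(w,w',w'')
\end{equation}
in the unknown $g\in P$. Choose $\tau\in j^{-1}(w)$, and let $\iota$ be the local inverse of $j$ with $\iota(w)=\tau$. Then $g$ is a solution with $gz=\tau$ if and only if it has the same $2$-jet at $z$ as
\[
t\mapsto\iota\bigl(w+w'(t-z)+\tfrac12w''(t-z)^2\bigr).
\]
A $2$-jet with non-zero first derivative is realised by exactly one M\"obius transformation, which depends holomorphically on the jet. So there is one solution $g$ for each $\tau$, and replacing $\tau$ by $\gamma\tau$, with $\gamma\in\Lambda$, replaces $g$ by $\gamma g$.

Solving \eqref{eq-J} in each factor gives a multivalued holomorphic map
\[
\theta:X^n\to P^n,
\]
whose branches differ by left multiplication by elements of $\Lambda^n$. If a value of $\theta$ at $x$ lies in $G^n$, then $x\in\B_J^G$. Let $\mathfrak{p}=\mathfrak{sl}_2(\C)$ be the Lie algebra of $P$. The $\mathfrak{p}^n$-valued $1$-form
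\[
\omega:=\theta^{-1}d\theta
\]
on $X^n$ does not depend on the branch.

\begin{lemma}\label{lem-alg}
The form $\omega$ is algebraic.
\end{lemma}

\begin{proof}
We may take $n=1$. Identify $\mathfrak{p}$, as a vector space, with the space of vector fields $u(t)\partial_t$ where $u$ is a polynomial of degree at most $2$. Let a dot denote differentiation along a tangent vector to $X$, and let $u$ be the value of $\omega$ on that vector. For $g=\theta$ and $f=j_g$ we then have $\dot g(t)=g'(t)u(t)$, so $\dot f(t)=f'(t)u(t)$. Differentiating \eqref{eq-J} gives
\begin{align*}
\dot w&=w'\,(\dot z+u(z)),\\
\dot w'&=w''\,(\dot z+u(z))+w'u'(z),\\
\dot w''&=f'''(z)\,(\dot z+u(z))+2w''u'(z)+w'u''(z).
\end{align*}
By Fact \ref{fact-j}(iv), $f'''(z)$ is a regular function on $X$. Since $w'\neq0$, we can solve in turn for $u(z)$, $u'(z)$ and $u''(z)$. So the coefficients of $u$ are linear combinations of $\dot z,\dot w,\dot w',\dot w''$ with coefficients regular on $X$.
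\end{proof}

\subsection{Monodromy}

Let $W$ be a smooth locally closed subvariety of $X^n$, with universal cover $\widetilde W$ and deck group $\Pi$. By Fact \ref{fact-j}(i), each $w_k$ lifts to a holomorphic map $\tau_k:\widetilde W\to\h$, and there is a homomorphism $\rho=(\rho_1,\ldots,\rho_n):\Pi\to\Lambda^n$ with $\tau_k(\sigma x)=\rho_k(\sigma)\tau_k(x)$. These lifts single out a branch $\widetilde\theta:\widetilde W\to P^n$ of $\theta$, and
\begin{equation}\label{eq-equiv}
\widetilde\theta(\sigma x)=\rho(\sigma)\widetilde\theta(x)\quad\text{for all }\sigma\in\Pi,\ x\in\widetilde W.
\end{equation}

\begin{lemma}\label{lem-mon}
Suppose that no $w_k$ is constant on $W$ and no modular relation holds identically on $W$. Then the only connected complex Lie subgroup of $P^n$, closed or not, which contains $\rho(\Pi)$ is $P^n$.
\end{lemma}

\begin{proof}
First, $\rho_k(\Pi)$ has finite index in $\Lambda$. Indeed, take an algebraic curve $S\seq W$ on which $w_k$ is not constant. After removing finitely many points, $w_k$ makes $S$ a finite covering of a cofinite set $Y_0\seq Y$. So $\pi_1(S)$ has finite index in $\pi_1(Y_0)$, and the latter maps onto $\Lambda$ because $j^{-1}(Y_0)$ is connected. It follows that $\rho_k(\Pi)$ is Zariski dense in $P$, and that the representation $\Ad\rho_k$ of $\Pi$ on $\mathfrak{p}$ is irreducible.

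It suffices to show that these $n$ representations are pairwise non-isomorphic. For then the Lie algebra of a subgroup as in the statement, being $\Pi$-invariant, is the sum of some of the summands of $\mathfrak{p}^n$. The subgroup is the product of the corresponding factors, and no factor can be missing since no $\rho_k$ is trivial.

Suppose then that, say, $\Ad\rho_1\cong\Ad\rho_2$. By Zariski density an intertwining map normalises $\Ad P$, and so induces an algebraic automorphism of $P$. Such automorphisms are inner, hence $\rho_2=a\rho_1a^{-1}$ for some $a\in\SL_2(\C)$.

\begin{claim}
We have $\tau_2=a\tau_1$ on $\widetilde W$.
\end{claim}

To see this, put
\[
p(\tau):=\eta(\tau)^2\begin{pmatrix}\tau\\1\end{pmatrix},
\qquad
F:=\det\bigl(a\,p(\tau_1),\,p(\tau_2)\bigr)^{12}.
\]
As $\eta$ has no zeros, the claim says that $F=0$. By Fact \ref{fact-j}(iii), for $\gamma\in\SL_2(\Z)$ the vectors $p(\gamma\tau)$ and $\gamma p(\tau)$ agree up to a twelfth root of unity. So, up to such roots, an element of $\Pi$ multiplies both columns by the same matrix of determinant $1$. Therefore $F$ descends to a holomorphic function on $W$.

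Let $S\seq W$ be a smooth irreducible locally closed curve on which $w_1$ is not constant, and let $\overline S$ be its smooth completion. Take a local coordinate $s$ centred at a point of $\overline S\setminus S$. Slit a small disc about that point along a radius, and lift it to $\widetilde W$. For $k=1,2$ there are two cases as $s\to0$ in the slit disc.
\begin{itemize}
\item If $w_k$ is finite at $s=0$, then $\tau_k$ stays in a compact subset of $\h$. So $p(\tau_k)$ is bounded.
\item If $w_k$ has a pole at $s=0$, then $\operatorname{Im}\gamma\tau_k\to\infty$ for some fixed $\gamma\in\SL_2(\Z)$. By the $q$-expansion of $j$, the function $e^{2\pi i\gamma\tau_k}$ extends holomorphically to the disc and vanishes at $0$. Thus $\gamma\tau_k=O(\log(1/|s|))$ and $\eta(\gamma\tau_k)^2=O(|s|^{1/12})$. So $p(\gamma\tau_k)\to0$, and hence $p(\tau_k)\to0$.
\end{itemize}
Consequently $F|_S$ extends holomorphically to $\overline S$ and is constant. Since $w_1$ has a pole on $\overline S$, the constant is $0$. A curve $S$ of this kind passes through every point of $W$ at which $dw_1\neq0$, so $F=0$. This proves the claim.

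Finally, every point of $\mathbb{P}^1(\Q)$ is fixed by a parabolic element of the finite index subgroup $\rho_1(\Pi)$. Its image under $a$ is fixed by a parabolic element of $\Lambda$, so is rational. Applying this to $0,1,\infty$ shows that $a$ is proportional to a rational matrix. That matrix has positive determinant, since by the claim it sends a point of $\h$ into $\h$. Now Fact \ref{fact-j}(ii) gives $\Phi_N(w_1,w_2)=0$ on $W$ for some $N$, a contradiction.
\end{proof}

\subsection{The Ax-Schanuel inequality}

\begin{proposition}[cf. \cite{PT,BCFN}]\label{prop-AS}
Let $L$ be a connected locally closed complex submanifold of $X^n$ on which a branch of $\theta$ is constant. Suppose that no $w_k$ is constant on $L$ and no modular relation holds identically on $L$. Then the Zariski closure of $L$ has dimension at least $\dim L+3n$.
\end{proposition}

\begin{proof}
Let $Z$ be the Zariski closure of $L$ in $X^n$. By the identity theorem, $Z$ is irreducible and every non-empty open subset of $L$ is Zariski dense in $Z$. Let $W$ be the set of smooth points $x\in Z$ at which $\dim\omega(T_xZ)$ is maximal. By Lemma \ref{lem-alg} it is Zariski open in $Z$, so it meets $L$.

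By the constant rank theorem, a branch of $\theta$ maps a neighbourhood in $W$ of a point of $L\cap W$ submersively onto a locally closed submanifold $M\seq P^n$. On that neighbourhood,
\begin{equation}\label{eq-image}
\omega(T_xW)=\theta(x)^{-1}\,T_{\theta(x)}M.
\end{equation}
The right-hand side depends only on $\theta(x)$. So it equals a fixed subspace $\mathfrak{h}\seq\mathfrak{p}^n$ on a non-empty open subset of $L$. By Lemma \ref{lem-alg}, the condition $\omega(T_xW)\seq\mathfrak{h}$ is Zariski closed in $x$. It therefore holds throughout $W$, and comparing dimensions gives
\begin{equation}\label{eq-h}
\omega(T_xW)=\mathfrak{h}\quad\text{for all }x\in W.
\end{equation}

By \eqref{eq-image} and \eqref{eq-h}, the left-invariant vector fields given by $\mathfrak{h}$ span the tangent bundle of $M$. Their brackets are also tangent to $M$, so $\mathfrak{h}$ is a Lie subalgebra. Let $H\seq P^n$ be the corresponding connected Lie subgroup. By \eqref{eq-h}, the map $\widetilde\theta:\widetilde W\to P^n$ is tangent to the foliation by left cosets of $H$. Hence its image lies in one coset $gH$, and \eqref{eq-equiv} gives $\rho(\Pi)\seq gHg^{-1}$. By Lemma \ref{lem-mon}, $H=P^n$.

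Thus $\omega$ has rank $3n$ on $W$. At a point of $L\cap W$ its kernel contains the tangent space of $L$, so $\dim W\geq\dim L+3n$.
\end{proof}

\subsection{Counting dimensions at a general point}\label{subsect-count}

\begin{proof}[Proof of Theorem \ref{thm-J}]
By $J$-freeness, $V\cap X^n$ is a non-empty Zariski open subset of $V$. Let $d:=\dim V$, and let $r$ be the maximal rank of $\theta$ on the smooth part of $V\cap X^n$. Consider the good points of $V\cap X^n$ at which $\theta|_V$ has rank $r$ and no modular relation holds. By $J$-freeness, these conditions remove only countably many proper analytic subsets from a connected manifold. So such points are dense in $V$, by Baire's theorem. Let $x$ be one of them. We show that $r=3n$.

By the constant rank theorem, the fibre through $x$ of a branch of $\theta|_V$ is, near $x$, a connected manifold $L$ of dimension $d-r$. On $L$ we have $(w_k,w_k',w_k'')=J_{g_k}(z_k)$ with fixed $g_k\in P$. Let $I$ be the set of $k$ for which $w_k$ is constant on $L$. For $k\in I$ the coordinate $z_k$ is constant too, since $j_{g_k}$ has discrete fibres, and then so are $w_k'$ and $w_k''$. Hence the Zariski closure $Z$ of $L$ lies in the fibre of $\pr_I|_V$ through $x$. Since $Z$ is irreducible and contains the good point $x$, broadness gives
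\[
\dim Z\leq d-\dim\pr_IV\leq d-3|I|.
\]
On the other hand, drop the constant coordinates and regard $L$ as a submanifold of $X^{n-|I|}$. No modular relation holds identically on $L$, because none holds at $x$. So Proposition \ref{prop-AS} gives
\[
\dim Z\geq(d-r)+3(n-|I|).
\]
(If $|I|=n$, then $L$ is a point and this is trivial.) The two inequalities yield $r\geq3n=\dim P^n$.

Therefore a branch of $\theta|_V$ is a submersion at $x$. The image of any small neighbourhood of $x$ in $V$ has non-empty interior in $P^n$, so it meets the dense set $G^n$. That neighbourhood then meets $\B_J^G$. As the points $x$ are dense in $V$, so is $V\cap\B_J^G$.
\end{proof}

\end{document}
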